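\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\newtheorem{notations}[theo]{Notations}

\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Simp}{\mathbf{Simp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pd}{pd}

\title[Semiartinian unit-regular rings from paths]
{A short construction of semiartinian unit-regular rings from artinian partially ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $D$ be a division ring, $I$ an artinian poset with a finite cofinal subset and $I'$ a lower subset of $I$. Baccella proved that there is a semiartinian unit-regular ring containing $D$ whose poset of simple right modules is $I$, whose ideals correspond to the upper subsets of $I$, and whose non-maximal injective simple modules are prescribed by $I'$. We give a short, self-contained proof of this theorem in its complete form, which covers all artinian posets and also treats the Loewy chain, the $V$-ring conditions, hereditariness and countable dimension. Our ring consists of matrices indexed by finite labelled descending chains of $I$, and it is defined by one formula. It is right hereditary with no restriction on the length of $I$.
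\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Over a semiartinian Von Neumann regular ring $R$, a simple module is determined by its annihilator. Inclusion of annihilators therefore orders a set $\Simp_R$ of representatives of the simple right modules, and the resulting poset is artinian. Baccella \cite[Theorem 9.5]{Bac1} proved a strong converse. To a division ring $D$, an artinian poset $I$ and a lower subset $I'\subset I$ he attached a semiartinian unit-regular ring whose poset of simple modules is $I$, with one extra maximal element when $I$ has no finite cofinal subset. The non-maximal injective simple modules are those indexed by $I'$. He also computed the Loewy chain, decided when the ideals correspond to the upper subsets of $\Simp_R$, and gave conditions for the ring to be hereditary or of countable dimension.

The construction and its analysis occupy Sections 5--9 of \cite{Bac1}. Ordinal arithmetic provides a transfinite chain of partitions of an index set. Copies of a matrix ring are then distributed over the maximal chains of $I$ and matched by several families of compatible bijections. A later version \cite{Bac2} treats posets that need not be artinian, over a field, for $I$ with a finite cofinal subset and with the building blocks that correspond to $I'=I$. It replaces the ordinals by finitely supported functions, and retains the partitions and the maximal chains.

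The purpose of this paper is to prove the whole theorem with a simpler ring. We index our matrices by \emph{paths}, that is, by finite descending chains of $I$ in which each step carries a natural number as a label. A matrix indexed by the paths ending at $i$ acts on any path through $i$ by changing the part up to $i$ and keeping the rest. The compatibility between different elements of $I$ is then automatic, and no partitions, bijections or choices are needed. Each $i\in I$ gives a visible representation $\pi_i$, the restriction to the paths ending at $i$. The simple modules, the ideals and the Loewy chain are all read off from the kernels of these representations.

Several ingredients come from earlier work. The form $D+\bigoplus_iH_i$ of the ring is Baccella's, as is the idea of controlling injectivity by taking for $H_i$ either the matrices with finitely many nonzero rows or those with finitely many nonzero entries. Our paths are paths in the graph $E_I$ of Abrams, Aranda Pino, Mesyan and Smith \cite{AAMS}, which has infinitely many edges from $j$ to $i$ whenever $j>i$. They show that for artinian $I$ the Leavitt path algebra of $E_I$ has prime spectrum $I$. When $I'=\emptyset$, our matrices multiply like the monomials $pq^*$ of that algebra. Modules spanned by the paths ending at a vertex appear in \cite{XChen,Ranga}, and injective envelopes made of infinite series appear in \cite{AMT}. Regular algebras with a prescribed lattice of ideals go back to Bergman \cite{Bergman}. What we add is that Baccella's two kinds of blocks fit together directly on the set of paths, together with the short proofs that this allows. We use no result of \cite{Bac1,Bac2} and no theory of Leavitt path algebras.

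There are four sections. Section 1 fixes notation and proves one general lemma, which yields both unit-regularity and hereditariness. Section 2 defines the ring, Section 3 computes the kernels of the $\pi_i$, and Section 4 states and proves the theorem.

Rings and subrings are unital, modules are right modules unless otherwise stated, and ``hereditary'' without qualification means right and left hereditary. A ring is \emph{regular} (\emph{unit-regular}) if for each element $x$ there is an element (a unit) $y$ with $xyx=x$. It is a \emph{right $V$-ring} if its simple right modules are injective. We write $r(\cdot)$ for right annihilators and $(\Soc_\alpha(R))_\alpha$ for the Loewy chain. The ring $R$ is \emph{semiartinian} if this chain reaches $R$, and the first ordinal at which it does so is the \emph{Loewy length}. For simple modules, $U\preccurlyeq V$ means $r(U)\subset r(V)$, and $h(U)$ is the least $\alpha$ with $U\Soc_\alpha(R)\ne0$.

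\section{Preliminaries on artinian posets and regular rings.}

Let $I$ be an artinian poset. We write $\{i\le\}$, $\{\le i\}$ and $\{<i\}$ for the sets of elements above, below and strictly below $i$, and $\min J$ for the set of minimal elements of $J\subset I$. Put
\[
I_0=\emptyset,\qquad I_{\alpha+1}=I_\alpha\cup\min(I\setminus I_\alpha),\qquad
I_\alpha=\bigcup_{\beta<\alpha}I_\beta\quad(\alpha\text{ a limit}).
\]
These are lower subsets. The least $\xi$ with $I_\xi=I$ is the \emph{dual Krull length} of $I$. The least $\alpha$ with $i\in I_\alpha$ is denoted by $\lambda(i)$, so that
\begin{equation}\label{lambda}
\lambda(i)=\sup\{\lambda(k)\mid k<i\}+1.
\end{equation}

We borrow three terms from \cite{Bac1}. An upper subset of $I$ is \emph{finitely sheltered} if it has a finite cofinal subset, that is, if it has finitely many maximal elements and each of its elements lies below one of them. This property passes to smaller upper subsets. We let $\xi_0\le\xi$ be the least $\alpha$ for which $I\setminus I_\alpha$ is finitely sheltered. Thus $\xi_0=0$ exactly when $I$ has a finite cofinal subset. A semiartinian regular ring $R$ is \emph{well behaved} if $h=\lambda$ on the poset $\Simp_R$. It is \emph{very well behaved} if
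\[
\Phi(A)=\{U\in\Simp_R\mid UA=0\}
\]
defines an anti-isomorphism from the lattice of ideals of $R$ onto the lattice of upper subsets of $\Simp_R$.

The following standard facts about a ring $T$ will be used.
\begin{itemize}
\item[(R1)] If $T$ is regular, then all $T$-modules are flat, each ideal is an intersection of primitive ideals, and the right and left socles coincide. If an ideal $L$ and the ring $T/L$ are regular, then $T$ is regular. See \cite{Good}.
\item[(R2)] If $T$ is regular, $D$ is a division ring and $V$ is a $(T,D)$-bimodule, then the right $T$-module $\Hom_D(V,D)$ is injective. This follows by adjunction from the flatness of ${}_TV$.
\item[(R3)] If $T$ is regular and $x\in T$ satisfies $r(x)\simeq T/xT$, then $xux=x$ for some unit $u$ \cite{Ehrlich}.
\item[(R4)] If $C$ is a module of finite length and $A\oplus C\simeq B\oplus C$, then $A\simeq B$ \cite{Evans}.
\end{itemize}

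The hereditary half of the next lemma is a variant of \cite[Lemma 9.3]{Bac1}. Isomorphisms like \eqref{cancel} are familiar from the theory of separative rings; compare \cite[Lemma 2.2]{HChen}.

\begin{lem}\label{step}
Let $T=S+L$, where $S$ is a subring and $L$ is a regular ideal which is a sum of minimal right ideals of $T$. If $S$ is unit-regular and hereditary, then so is $T$.
\end{lem}

\begin{proof}
The ring $T$ is regular by (R1). Let $x\in T$. Modulo $L$, it is a unit of $S$ times an idempotent of $S$. After multiplying $x$ by the inverse of that unit we may assume $x-x^2\in L$, so that $C=(x-x^2)T$ has finite length. Put $N=(1-x)T$. Then $r(x)\subset N$, $xN=C=xT\cap N$ and $xT+N=T$. This gives exact sequences
\[
0\to r(x)\to N\xrightarrow{\ x\ }C\to0,\qquad 0\to C\to N\to T/xT\to0 .
\]
They split because $T$ is regular, so
\begin{equation}\label{cancel}
r(x)\oplus C\simeq (T/xT)\oplus C.
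\end{equation}
By (R4) and (R3), $T$ is unit-regular.

For any $T$-module $M$, the submodule $ML$ is a sum of copies of minimal right ideals, hence is projective. It is therefore enough to prove $\pd M\le1$ when $ML=0$. Put $P=M\otimes_ST$. Since $S$ is hereditary and ${}_ST$ is flat, $\pd P\le 1$. Multiplication induces $P/PL\simeq M\otimes_SS/(S\cap L)\simeq M$, and $PL$ is projective. Hence $\pd M\le1$. By (R1), $L$ is also a sum of minimal left ideals, so the same argument applies to left modules.
\end{proof}

\section{Representing an artinian poset by matrices indexed by paths.}

From now on $D$ is a division ring, $I$ is a nonempty artinian poset and $I'$ is a lower subset of $I$.

Call an element of $I$ a \emph{root} if it is maximal or lies below no maximal element. A \emph{path} is a finite sequence
\[
(i_0,n_1,i_1,\dots,n_t,i_t),\qquad t\ge0,\quad n_1,\dots,n_t\in\mathbb N,
\]
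where $i_0>i_1>\dots>i_t$ in $I$ and $i_0$ is a root. It \emph{visits} $i_0,\dots,i_t$ and \emph{ends} at $i_t$. Let $X$ be the set of paths and $X_i$ the set of paths ending at $i$. If $i$ is maximal, then $X_i=\{(i)\}$. Otherwise some root lies strictly above $i$, so $X_i$ is infinite. A path which visits $i$ is uniquely a concatenation $ps$ with $p\in X_i$ and a possibly empty \emph{tail} $s$. In that case $qs$ is a path for every $q\in X_i$.

\begin{notations}
For $i\in I$:
\begin{itemize}
\item $Q_i$ is the ring of column-finite $X_i\times X_i$-matrices over $D$.
\item $U_i$ is the space of all rows indexed by $X_i$ if $i\in I'$, and the space of finitely supported rows if $i\notin I'$.
\item $F_i\subset Q_i$ consists of the matrices which have finitely many nonzero rows, all belonging to $U_i$.
\end{itemize}
We regard $Q=\prod_iQ_i$ as a ring of block diagonal $X\times X$-matrices, with projections $\pi_i\colon Q\to Q_i$, and we identify $D$ with the scalar matrices.
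\end{notations}

Each $F_i$ is closed under sums and products, and clearly
\begin{equation}\label{transitive}
uF_i=U_i\quad\text{for every nonzero row }u\in D^{X_i}.
\end{equation}
Moreover $F_i$ is regular. Indeed, given $a\in F_i$, choose a finite block $c$ of $a$ which meets all nonzero rows and enough columns to span the column space. If $cbc=c$ and we extend $b$ by zeros, then $b\in F_i$ and $aba=a$.

The whole construction is the following formula. For $a\in Q_i$ define $\psi_i(a)\in Q$ by
\begin{equation}\label{psi}
\psi_i(a)(ps,qs)=a(p,q)\qquad(p,q\in X_i,\ s\text{ a tail}),
\end{equation}
all other entries being zero. Thus $\psi_i(a)$ consists of one diagonal copy of $a$ for each tail. It follows that $\psi_i$ is multiplicative and $D$-linear on both sides, and that
\begin{equation}\label{pipsi}
\pi_i\psi_i=\mathrm{id},\qquad \pi_k\psi_i=0\ \text{ unless }k\le i.
\end{equation}
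The matrix $\eps_i=\psi_i(1)$ is the diagonal idempotent supported on the paths visiting $i$. For $i\in I$ and $J\subset I$ we set
\[
H_i=\psi_i(F_i),\qquad H_J=\sum_{j\in J}H_j,\qquad H=H_I,\qquad R=H+D .
\]
If $m$ is maximal, then $H_m=\eps_mD$. If $a=\sum a_k$ is a finite sum with $a_k\in H_k$, then \eqref{pipsi} shows that
\begin{equation}\label{top}
\pi_j(a)=\pi_j(a_j)\ne0\quad\text{whenever $j$ is maximal in }\{k\mid a_k\ne0\}.
\end{equation}
In particular the sum $H$ is direct.

\begin{lem}\label{mult}
If $i$ and $j$ are incomparable, then $H_iH_j=0$. If $i\le j$, then $H_iH_j+H_jH_i\subset H_i$.
\end{lem}

\begin{proof}
No path visits two incomparable elements, so in the first case $\eps_i\eps_j=0$.

Let $i\le j$ and $b\in H_j$. By \eqref{psi}, $b$ only alters the part of a path up to $j$. This affects neither whether the path visits $i$ nor its tail after $i$. Hence
\begin{equation}\label{restrict}
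\eps_ib=b\eps_i=\psi_i(\pi_i(b)),
\end{equation}
and so $b\psi_i(a)=\psi_i(\pi_i(b)a)$ and $\psi_i(a)b=\psi_i(a\pi_i(b))$ for $a\in F_i$. It remains to see that $F_i$ is stable under multiplication by $\pi_i(b)$ on both sides. If $i\in I'$, then $F_i$ is an ideal of $Q_i$. If $i\notin I'$, then $j\notin I'$, so $\pi_i(b)$ is row-finite as well as column-finite, and it preserves the matrices with finitely many nonzero entries.
\end{proof}

Consequently $H_J+D$ is a subring of $Q$ for every $J\subset I$. In particular $R$ is a ring, and $H_J$ is an ideal of $R$ when $J$ is a lower subset. The proof also shows that $F_i$ is an ideal of $\pi_i(R)$, so $R$ acts on $U_i$ through $\pi_i$. By \eqref{transitive}, $U_i$ is a simple $R$-module. Its annihilator is
\[
P_i=R\cap\Ker\pi_i.
\]

For $p\in X_i$, let $e_p\in H_i$ be the image under $\psi_i$ of the $(p,p)$ matrix unit. It is the diagonal idempotent supported on the paths which begin with $p$, and $H_i=\bigoplus_{p\in X_i}e_pH_i$. We have $e_pR\subset H_{\{\le i\}}$ and $H_{\{\le i\}}\cap P_i=H_{\{<i\}}$. Sending $x\in e_pR$ to the $p$-th row of $\pi_i(x)$ therefore gives an isomorphism of $R$-modules
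\begin{equation}\label{presentation}
e_pR/e_pH_{\{<i\}}\simeq U_i .
\end{equation}

\section{Upper subsets of $I$ and ideals of $R$.}

For an upper subset $J$ of $I$ put $K_J=\bigcap_{j\in J}P_j$, so that $K_I=0$ and $K_\emptyset=R$. If $J$ is finitely sheltered, let $f_J\in H$ be the sum of the $\eps_m$ over the maximal elements $m$ of $J$.

\begin{pro}\label{kernels}
For every upper subset $J$ of $I$ we have $K_J\cap H=H_{I\setminus J}$ and
\[
K_J=\begin{cases}
H_{I\setminus J}+(1-f_J)D&\text{if $J$ is finitely sheltered,}\\
H_{I\setminus J}&\text{otherwise.}
\end{cases}
\]
If $I$ is finitely sheltered, then $f_I=1$ and $H=R$. If it is not, then $R/H\simeq D$, and $K_J\subset H$ exactly when $J$ is not finitely sheltered.
\end{pro}

\begin{proof}
The first equality follows from \eqref{pipsi} and \eqref{top}.

Suppose that $J$ is finitely sheltered. The root of a path ending in $J$ belongs to $J$, so it lies below a maximal element and is therefore maximal. Such a path thus visits exactly one maximal element of $J$, which means that $1-f_J\in K_J$. Since $R=H+(1-f_J)D$, the formula follows.

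Suppose that $J$ is not finitely sheltered, and let $d+\sum a_k\in K_J$ with $d\in D$ and $a_k\in H_k$. Some $j\in J$ lies below none of the finitely many $k$ with $a_k\ne0$. Applying $\pi_j$ gives $d=0$, so $K_J\subset H$.

Taking $J=I$, we obtain $f_I=1$ in the first case and $H\cap D=0$ in the second. The last assertions follow.
\end{proof}

\begin{pro}\label{order}
$P_i\subset P_j$ if and only if $i\le j$. In particular $P_i=K_{\{i\le\}}$.
\end{pro}

\begin{proof}
If $i\not\le j$, then $H_j$ is contained in $P_i$ but not in $P_j$.

Let $i<j$, let $x\in R$ and let $p,q\in X_j$. Appending a last step gives paths $p_n=(p,n,i)$ and $q_n=(q,n,i)$ in $X_i$. We claim that
\[
x(p,q)=x(p_n,q_n)\quad\text{for all large }n,
\]
which shows that $\pi_i(x)=0$ implies $\pi_j(x)=0$. The claim is additive in $x$. It is clear for $x\in D$, and it follows from \eqref{restrict} for $x\in H_k$ with $k\ge j$. For $x\in H_i$ the left side is zero, and the right side is eventually zero because $\pi_i(x)$ has finitely many nonzero rows. For $x$ in any other $H_k$ both sides are zero, since neither $p$ nor $p_n$ visits $k$.
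\end{proof}

\begin{pro}\label{socle}
Let $J$ be an upper subset of $I$ and $L$ an ideal of $R$ with $H_{I\setminus J}\subset L\subset K_J$. Then $\Soc(R/L)=(H_{\min J}+K_J)/L$.
\end{pro}

\begin{proof}
If $i\in\min J$, then $H_{\{<i\}}\subset L$, so the image of $H_i$ in $R/L$ is semisimple by \eqref{presentation}. Also $K_JH\subset K_J\cap H\subset L$. Hence $K_J/L$ is a module over $R/H$, and so is semisimple too.

It remains to show that $(H_{\min J}+K_J)/L$ is essential in $R/L$. Let $x\in R\setminus K_J$. By Proposition \ref{order}, $\pi_i(x)\ne0$ for some $i\in\min J$. Then $\pi_i(xH_i)=\pi_i(x)F_i\ne0$, so $xH_i\not\subset L$, while $xH_i\subset H_{\{\le i\}}\subset H_{\min J}+L$.
\end{proof}

\section{The ring $R$ is semiartinian and unit-regular.}

Put $f=f_{I\setminus I_{\xi_0}}$. If $I$ has no finite cofinal subset, let $U_\infty$ denote the simple module $R/H$. The items below are numbered as in \cite[Theorem 9.5]{Bac1}.

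\begin{theo}\label{main}
Let $D$ be a division ring, $I$ a nonempty artinian poset and $I'$ a lower subset of $I$. The ring $R$ contains $D$, is a $D$-algebra if $D$ is a field, and has the following properties.
\begin{enumerate}
\item For every ordinal $\alpha$,
\[
\Soc_\alpha(R)=\begin{cases}
H_{I_\alpha}&\text{if $\xi_0=0$ or $\alpha\le\xi_0$,}\\
H_{I_\alpha}\oplus(1-f)D&\text{if $0<\xi_0<\alpha$.}
\end{cases}
\]
Hence $R$ is semiartinian, of Loewy length $\xi$ if $\xi_0<\xi$ and $\xi+1$ if $\xi_0=\xi$.
\item $U_i\preccurlyeq U_j$ if and only if $i\le j$. If $I$ has a finite cofinal subset, then $\Simp_R=\{U_i\mid i\in I\}$, so $\Simp_R\simeq I$. Otherwise $\Simp_R$ has exactly one further element, $U_\infty$. It is maximal, $h(U_\infty)=\xi_0+1$, and $U_i\prec U_\infty$ if and only if $\{i\le\}$ is not finitely sheltered.
\item $R$ is unit-regular.
\item A simple module is injective if and only if it is maximal in $\Simp_R$ or is some $U_i$ with $i\in I'$. Hence $R$ is a right $V$-ring if and only if $I'$ contains all non-maximal elements of $I$. Moreover $R$ is a right and left $V$-ring if and only if $I$ is an antichain, if and only if all primitive factor rings of $R$ are artinian.
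\item If $\xi$ is finite, then $R$ is right and left hereditary.
\item If $I$ is at most countable and $I'=\emptyset$, then $R$ has at most countable dimension over $D$ on both sides.
\item $R$ is well behaved if and only if, for each $\alpha<\xi_0$, there is $i\in I_{\alpha+1}\setminus I_\alpha$ such that $\{i\le\}$ is not finitely sheltered.
\item $R$ is very well behaved if and only if $I$, or equivalently $\Simp_R$, has finitely many maximal elements.
\end{enumerate}
\end{theo}

\begin{proof}
(3) and (5). We show by induction on $n$ that $T=H_J+D$ is unit-regular and hereditary whenever all chains in $J\subset I$ have at most $n$ elements. For $n=0$ we have $T=D$. For $n>0$ put $S=H_{J\setminus\min J}+D$ and $L=H_{\min J}$. By Lemma \ref{mult}, $L$ is the direct sum of the regular ideals $H_i\simeq F_i$ of $T$, for $i\in\min J$. Each of these is the sum of the right ideals $e_pT=e_pH_i$, which are minimal by \eqref{transitive}. Lemma \ref{step} completes the induction. Taking $J=I$ gives (5). Every element of $R$ lies in some $H_J+D$ with $J$ finite, which gives (3).

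(1) Write $K_\alpha=K_{I\setminus I_\alpha}$. By Proposition \ref{kernels}, $K_\alpha=H_{I_\alpha}$ for $\alpha<\xi_0$. For $\alpha\ge\xi_0$ we have $K_\alpha=H_{I_\alpha}+(1-f)D$, because $f-f_{I\setminus I_\alpha}\in H_{I_\alpha}$. Put $L_\alpha=H_{I_\alpha}$ for $\alpha\le\xi_0$ and $L_\alpha=K_\alpha$ for $\alpha>\xi_0$. This chain of ideals starts at $0$, is continuous at limit ordinals, and satisfies
\[
H_{I_\alpha}\subset L_\alpha\subset K_\alpha,\qquad L_{\alpha+1}=H_{I_{\alpha+1}}+K_\alpha .
\]
By Proposition \ref{socle} it is the Loewy chain. The stated formula follows, since $f=1$ if $\xi_0=0$ and $1-f\notin H$ otherwise. Finally, $L_\alpha=R$ exactly when $\alpha\ge\xi$ and $\alpha>\xi_0$.

(2) Let $W$ be a simple module. If $WH=0$, then $H\ne R$ and $W\simeq U_\infty$. Otherwise choose $i$ minimal with $WH_i\ne0$. Then $we_p\ne0$ for some $w\in W$ and $p\in X_i$. The map $x\mapsto wx$ sends $e_pR$ onto $W$ and kills $e_pH_{\{<i\}}$, so $W\simeq U_i$ by \eqref{presentation}. The assertions on the order follow from Propositions \ref{kernels} and \ref{order}, together with $r(U_\infty)=H\not\subset P_i$. From the proof of (1) we get $h(U_i)=\lambda(i)$ and $h(U_\infty)=\xi_0+1$. Note that $U_i$ is maximal in $\Simp_R$ exactly when $i$ is maximal in $I$.

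(4) The finitely supported columns indexed by $X_i$ form an $(R,D)$-bimodule $V_i$ through $\pi_i$. Its dual is the module $D^{X_i}$ of all rows, which is injective by (R2). If $i\in I'$ or $i$ is maximal, then $U_i=D^{X_i}$. Otherwise $U_i$ is a proper submodule of $D^{X_i}$, essential by \eqref{transitive}, and so it is not injective. The module $U_\infty\simeq\Hom_D(R/H,D)$ is injective by (R2). This proves the first two assertions.

If $I$ is an antichain, then $R$ is the ring of almost constant functions $I\to D$. Its primitive factor rings are isomorphic to $D$. It is a right $V$-ring by the above, and a left $V$-ring by symmetry.

Now let $i$ be non-maximal. Then $R/P_i$ has infinitely many orthogonal idempotents, so it is not artinian. The product of rows and columns embeds $V_i$ in the left $R$-module $U_i^*=\Hom_D(U_i,D)$, where $(x\varphi)(u)=\varphi(ux)$. The embedding is proper, because some functional takes the value $1$ on each of the infinitely many unit rows. If $a\in F_i$ has $u$ as its $p$-th row and is zero elsewhere, then $a\varphi$ is the column with the single entry $\varphi(u)$ in position $p$. Hence $F_i\varphi=V_i$ for every $\varphi\ne0$. So $V_i$ is simple and essential in $U_i^*$, and $R$ is not a left $V$-ring.

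(6) Here $X$ is countable. On either side, $R$ is spanned by $1$ and the images of the matrix units under the maps $\psi_i$.

(7) By (2) we have $\lambda(U_i)=\lambda(i)=h(U_i)$. So we may assume $\xi_0>0$, and only $U_\infty$ needs to be considered. Let $N$ be the set of those $i$ for which $\{i\le\}$ is not finitely sheltered. It is a lower subset contained in $I_{\xi_0}$. By \eqref{lambda} and (2), $R$ is well behaved if and only if $\sup\lambda(N)=\xi_0$. This holds if $N$ meets $I_{\alpha+1}\setminus I_\alpha$ for every $\alpha<\xi_0$. If instead $N$ misses $I_{\alpha+1}\setminus I_\alpha=\min(I\setminus I_\alpha)$ for some $\alpha<\xi_0$, then $N\subset I_\alpha$ and $\sup\lambda(N)\le\alpha<\xi_0$.

(8) By (R1), $\Phi(A)\supset\Phi(B)$ if and only if $A\subset B$, so only the surjectivity of $\Phi$ is in question. Suppose that $I$ has finitely many maximal elements. Let $\mathbf S$ be an upper subset of $\Simp_R$ and put $J=\{j\in I\mid U_j\in\mathbf S\}$. Each of the ideals $H_{I\setminus J}$ and $K_J$ annihilates $U_i$ exactly when $i\in J$. If $H=R$ or $U_\infty\in\mathbf S$, then $\mathbf S=\Phi(H_{I\setminus J})$. Otherwise (2) shows that each $j\in J$ lies below a maximal element, so $J$ is finitely sheltered. Then $K_J\not\subset H$, and $\mathbf S=\Phi(K_J)$.

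Conversely, suppose that the set $M$ of maximal elements of $I$ is infinite. An ideal which annihilates all $U_m$ with $m\in M$ lies in $K_M\subset H$, so it also annihilates $U_\infty$. The upper subset $\{U_m\mid m\in M\}$ is therefore not a value of $\Phi$.
\end{proof}

Paths also give explicit projective resolutions, so the hypothesis in (5) is not needed on the right. The next result may be compared with the hereditariness of Leavitt path algebras \cite{AraGood}.

\begin{pro}\label{hereditary}
The ring $R$ is always right hereditary. If $I'=\emptyset$, it is also left hereditary.
\end{pro}

\begin{proof}
Let $p\in X_i$. The ideal $H_{\{<i\}}$ is the sum of the $e_qR$ with $q$ ending strictly below $i$. For such a $q$ we have $e_pe_q=0$ unless $q$ begins with $p$. In that case $q$ begins with a unique path $(p,n,k)$, and $e_q\in e_{(p,n,k)}R$. Similarly, every path begins with a unique root. Hence
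\[
e_pH_{\{<i\}}=\bigoplus_{n\in\mathbb N,\ k<i}e_{(p,n,k)}R,\qquad H=\bigoplus_{t\text{ a root}}e_{(t)}R,
\]
and these modules are projective. By \eqref{presentation} and Theorem \ref{main}(2), every simple module has projective dimension at most $1$. Since $R$ is semiartinian, every module is the union of a continuous well ordered chain with simple factors. By Auslander's lemma \cite{Aus}, such a union has projective dimension at most $1$ when all the factors do. If $I'=\emptyset$, transposition identifies $R^{\mathrm{op}}$ with the ring built in the same way from $D^{\mathrm{op}}$.
\end{proof}

We end with two comments on the comparison with \cite{Bac1}.

\begin{re}
In \cite{Bac1} the right $V$-ring condition is written as $I'=I$. In both constructions the ring does not depend on which maximal elements belong to $I'$. That condition should therefore be read up to maximal elements, as in Theorem \ref{main}(4).
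\end{re}

\begin{re}
Our ring has all the properties listed for Baccella's ring $D_I$, but the two need not be isomorphic. The index set in \cite{Bac1} is at least as large as the set of maximal chains of $I$. This set can be uncountable for a countable artinian poset, for instance for $\omega$ consecutive levels of two elements each followed by a greatest element. The argument given there for (6) does not cover such posets. The set of paths is countable whenever $I$ is, so this case needs no special treatment here.
\end{re}

\begin{thebibliography}{99}

\bibitem{AAMS} G. Abrams, G. Aranda Pino, Z. Mesyan and C. Smith, \emph{Realizing posets as prime spectra of Leavitt path algebras}, arXiv:1512.06771.

\bibitem{AMT} G. Abrams, F. Mantese and A. Tonolo, \emph{The injective envelope of simple modules over Leavitt path algebras I: simple left ideals}, arXiv:2609.00947.

\bibitem{AraGood} P. Ara and K. R. Goodearl, \emph{Leavitt path algebras of separated graphs}, J. Reine Angew. Math. \textbf{669} (2012), 165--224.

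\bibitem{Aus} M. Auslander, \emph{On the dimension of modules and algebras (III). Global dimension}, Nagoya Math. J. \textbf{9} (1955), 67--77.

\bibitem{Bac1} G. Baccella, \emph{Representation of artinian partially ordered sets over semiartinian Von Neumann regular algebras}, arXiv:0903.1746.

\bibitem{Bac2} G. Baccella, \emph{Representation of partially ordered sets over Von Neumann regular algebras. More prime, non-primitive regular rings}, arXiv:2312.12194.

\bibitem{Bergman} G. M. Bergman, \emph{Von Neumann regular rings with tailor-made ideal lattices}, unpublished note, 1986.

\bibitem{HChen} H. Chen, \emph{Separative exchange rings in which 2 is invertible}, arXiv:1408.1687.

\bibitem{XChen} X.-W. Chen, \emph{Irreducible representations of Leavitt path algebras}, Forum Math. \textbf{27} (2015), 549--574.

\bibitem{Ehrlich} G. Ehrlich, \emph{Units and one-sided units in regular rings}, Trans. Amer. Math. Soc. \textbf{216} (1976), 81--90.

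\bibitem{Evans} E. G. Evans, Jr., \emph{Krull--Schmidt and cancellation over local rings}, Pacific J. Math. \textbf{46} (1973), 115--121.

\bibitem{Good} K. R. Goodearl, \emph{Von Neumann Regular Rings}, 2nd ed., Krieger, Malabar, FL, 1991.

\bibitem{Ranga} K. M. Rangaswamy, \emph{On simple modules over Leavitt path algebras}, J. Algebra \textbf{423} (2015), 239--258.

\end{thebibliography}

\end{document}
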